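\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,latexsym,amssymb}

\renewcommand{\P}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}\,}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fb}{{\mathfrak b}}
\newcommand{\ff}{{\mathfrak f}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\sfUC}{{\mathsf{UC}}}

\newtheorem{thm}{Theorem}
\newtheorem{coro}{Corollary}[thm]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Ergodicity of the KPZ Fixed Point via Two Narrow Wedges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Pimentel's coupling estimate, which shows that the increments of the Kardar-Parisi-Zhang (KPZ) fixed point become Brownian at large times. We trap the increments of the two coupled solutions between those of two narrow wedge solutions. The gap between these bounds is monotone, and its mean is a difference of two parabolas. The proof of the estimate uses neither invariant measures nor tail estimates, and it gives a sharper bound.
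\end{abstract}

\section{Introduction and Main Result}

A large family of one-dimensional random interfaces, named after Kardar, Parisi and Zhang \cite{KPZ}, is expected to show height fluctuations of order $t^{1/3}$ at time $t$, correlated over distances of order $t^{2/3}$. Their conjectured common scaling limit is the KPZ fixed point, a Markov process proposed in \cite{CoQuRe} and constructed by Matetski, Quastel and Remenik \cite{MaQuRe}. Its state space $\sfUC$ consists of the upper semicontinuous functions $\fh:\R\to[-\infty,\infty)$, not identically $-\infty$, that satisfy $\fh(x)\leq C(1+|x|)$ for some $C>0$. We write $\fh_t(\cdot;\fh)$ for the state at time $t$ when the initial profile is $\fh$, and we set
$$S_\gamma\fh(x):=\gamma^{-1}\fh(\gamma^2x)\,\,\mbox{ and }\,\,\Delta\fh(x):=\fh(x)-\fh(0)\,.$$
A two-sided Brownian motion $\fb$ with diffusion coefficient $2$ is invariant up to a height shift \cite{MaQuRe}:
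\begin{equation}\label{Inv}
\Delta\fh_t(\cdot;\fb)\stackrel{dist.}{=}\fb\,\,\mbox{ for all }t\geq 0\,.
\end{equation}

Pimentel \cite{Pi1} proved a quantitative form of convergence to this equilibrium, Theorem \ref{Coupling} below. Building on \cite{CaPi}, he worked in exponential last-passage percolation and bounded increments by those of two stationary models with perturbed densities. In \cite{Pi2} he shortened the argument by carrying it out in the directed landscape of Dauvergne, Ortmann and Vir\'ag \cite{DaOrVi}. Both proofs need the invariant measures with drift, control of their exit points, an argmax comparison lemma, attractiveness, and a tail estimate for the Airy$_2$ process. Finer information on jointly stationary processes has since yielded exact agreement of increments with high probability. See \cite{BaBuSe} for point-to-point last-passage times, and \cite{BuSeSo} for the KPZ fixed point on a fixed interval, assuming only conditions on the asymptotic slopes.

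Like \cite{Pi2}, we start from the variational formula
\begin{equation}\label{VarFor}
\fh_t(x;\fh)=\sup_{z\in\R}\left\{\fh(z)+t^{1/3}\cL\big(zt^{-2/3},xt^{-2/3}\big)\right\}\,,
\end{equation}
where $\cL$ is an Airy sheet independent of the initial data (see Section \ref{Sheet}). The \emph{basic coupling} uses the same $\cL$ for all initial profiles.

\begin{thm}\label{Coupling}
Let $\fh$ be a random element of $\sfUC$, independent of $\fb$. Suppose that, for some $\gamma_0>0$ and some function $\psi$ with $\lim_{r\to\infty}\psi(r)=0$,
\begin{equation}\label{Assump}
\P\left(S_\gamma\fh(x)\leq r|x|\,,\,\forall\,|x|\geq 1\right)\geq 1-\psi(r)\,\,\mbox{ for all }\gamma>\gamma_0\mbox{ and }r\geq 1\,.
\end{equation}
Then there is a function $\theta$, with $\lim_{\delta\to0}\theta(\delta)=0$, such that under the basic coupling
\begin{equation}\label{Coupling1}
\P\left(\sup_{x\in[-a,a]}|\Delta\fh_t(x;\fh)-\Delta\fh_t(x;\fb)|>\eta\sqrt a\right)\leq\theta(at^{-2/3})+\frac{(at^{-2/3})^{1/4}}{\eta}
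\end{equation}
for all $a,\eta>0$ and all $t\geq a^{3/2}$ with $t>\gamma_0^3$.
\end{thm}

\begin{rem}
The function $\theta$ does not depend on $a$, $t$ or $\eta$, and it depends only on $\psi$ when $\fh(0)=0$. A lower bound on $t$ is not displayed in Theorem 1 of \cite{Pi1}, but it enters the proof there through Proposition 1, and it is displayed in Theorem 3 of \cite{Pi2}. Remark \ref{SmallTime} shows that $\gamma_0^3$ can be replaced by any positive number, but not by zero.
\end{rem}

The theorem gives convergence to equilibrium on every window of size $o(t^{2/3})$.

\begin{coro}\label{Ergodic}
Assume \eqref{Assump}, and let $a_t>0$ satisfy $a_tt^{-2/3}\to0$ as $t\to\infty$. Then, for each $\eta>0$, the probability in \eqref{Coupling1} with $a=a_t$ tends to zero. Moreover, $S_{\sqrt{a_t}}\Delta\fh_t(\cdot;\fh)$ converges in distribution to $\fb$, uniformly on compact sets.
\end{coro}

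We keep Pimentel's plan of trapping both solutions between two others and applying Markov's inequality to the gap. What changes is the choice of the bounding solutions. We take the narrow wedge solutions $\cL(-r,\cdot)$ and $\cL(r,\cdot)$, whose exit points are $-r$ and $r$ by definition, so there is nothing to estimate about them. Their difference is the Airy difference profile. Basu, Ganguly and Hammond \cite{BaGaHa} showed that it is monotone, and Dauvergne \cite[Section 1.3]{Da} noted that its mean is linear. We reprove both facts below. It then remains to confine the supremum in \eqref{VarFor} to a bounded interval. This standard step is usually done with tail estimates, but here it is enough that the solution started from a multiple of $|x|$ is locally bounded above.

\section{The Airy Sheet and Last-Passage Percolation}\label{Sheet}

Let $B_1,B_2,\dots$ be independent standard two-sided Brownian motions. For $u\leq v$, the Brownian last-passage time is
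$$L_n(u,v):=\max_{u=s_0\leq s_1\leq\dots\leq s_n=v}\,\sum_{i=1}^n\big(B_i(s_i)-B_i(s_{i-1})\big)\,.$$
The proof of Theorem \ref{Coupling} quotes only the following two results. They construct the objects in \eqref{VarFor}, and they also underlie \cite{Pi2}.
\begin{itemize}
\item[(i)] \emph{The Airy sheet} \cite[Definition 1.2, Theorem 1.3 and the remark after it]{DaOrVi}. As $n\to\infty$, the functions
$$\cL_n(z,x):=n^{1/6}\Big(L_n\big(2zn^{-1/3},1+2xn^{-1/3}\big)-2\sqrt n-2(x-z)n^{1/6}\Big)$$
converge in distribution, uniformly on compact sets, to a random continuous function $\cL:\R^2\to\R$. For each $(z,x)$, the variable $\cL(z,x)+(z-x)^2$ has the GUE Tracy-Widom law. Writing $\mu\in\R$ for the mean of that law,
\begin{equation}\label{Mean}
\E\cL(z,x)=\mu-(z-x)^2\,.
\end{equation}
\item[(ii)] \emph{The variational formula} \cite{MaQuRe}, \cite[Section 4]{NiQuRe}. For $\fh\in\sfUC$ and $t>0$, the right side of \eqref{VarFor}, as a function of $x$, has the law of the KPZ fixed point at time $t$ started from $\fh$. In particular, it a.s. belongs to $\sfUC$, and so it is bounded above on $[-1,1]$.
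\end{itemize}
From now on \eqref{VarFor} is our definition of $\fh_t(\cdot;\fh)$. Replacing $z$ by $\gamma^2z$ in it gives
\begin{equation}\label{123}
\fh_t(x;\fh)=\gamma\,\fh_1\big(\gamma^{-2}x;S_\gamma\fh\big)\,,\,\mbox{ where }\gamma=t^{1/3}\,,
\end{equation}
so we may work at time one.

\subsection{Comparison with Narrow Wedges under the Basic Coupling}

The first lemma is the well known quadrangle inequality (see \cite{BaGaHa,DaOrVi}), with its usual path-switching proof.

\begin{lem}\label{quadrangle}
Almost surely, for all $z\leq z'$ and $x\leq y$,
\begin{equation}\label{Quad}
\cL(z,y)-\cL(z,x)\leq\cL(z',y)-\cL(z',x)\,.
\end{equation}
\end{lem}

\noindent{\bf Proof\,\,} Let $u\leq u'\leq v\leq v'$, and take maximising sequences $(s_i)$ for $L_n(u,v')$ and $(s_i')$ for $L_n(u',v)$. The nondecreasing sequences $(\min\{s_i,s_i'\})$ and $(\max\{s_i,s_i'\})$ run from $u$ to $v$ and from $u'$ to $v'$, and their total weight equals that of the original pair. Hence
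$$L_n(u,v')+L_n(u',v)\leq L_n(u,v)+L_n(u',v')\,.$$
The centring terms cancel, so $\cL_n$ satisfies \eqref{Quad} at any fixed arguments once $n$ is large. By (i), $\cL$ a.s. satisfies it at all rational arguments, and then everywhere by continuity.
\hfill$\Box$\\

For $\ff\in\sfUC$ and $r>0$, consider the event
$$E_r(\ff):=\Big\{\,\fh_1(x;\ff)=\sup_{|z|\leq r}\{\ff(z)+\cL(z,x)\}\,\mbox{ for all }x\in[-1,1]\,\Big\}\,.$$

\begin{lem}[Narrow Wedge Comparison]\label{comparison}
On $E_r(\ff)$, for all $-1\leq x\leq y\leq1$,
$$\cL(-r,y)-\cL(-r,x)\leq\fh_1(y;\ff)-\fh_1(x;\ff)\leq\cL(r,y)-\cL(r,x)\,.$$
\end{lem}

\noindent{\bf Proof\,\,} For $|z|\leq r$, \eqref{Quad} gives
$$\cL(-r,y)-\cL(-r,x)\leq\cL(z,y)-\cL(z,x)\leq\cL(r,y)-\cL(r,x)\,.$$
Add $\ff(z)+\cL(z,x)$ throughout, take the supremum over $|z|\leq r$, and subtract the finite number $\fh_1(x;\ff)$.
\hfill$\Box$

\subsection{KPZ Localisation of the Supremum}

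Assumption \eqref{Assump} is needed only for the next proposition, which we prove in Section \ref{ProofProp}.

\begin{prop}\label{Local}
Under \eqref{Assump}, there is a function $\phi_\fh$, with $\lim_{r\to\infty}\phi_\fh(r)=0$, such that
$$\P\big(E_r(S_\gamma\fh)^c\big)\leq\phi_\fh(r)\,\,\mbox{ for all }\gamma>\gamma_0\mbox{ and }r>0\,.$$
If $\fh(0)=0$, then $\phi_\fh$ depends only on $\psi$.
\end{prop}

Brownian motion satisfies \eqref{Assump} for every $\gamma_0$, with a universal $\psi$, because $S_\gamma\fb\stackrel{dist.}{=}\fb$ and $\sup_{|x|\geq1}\fb(x)/|x|$ is a.s. finite. So the proposition also applies to $\fb$.

\section{Proof of Theorem \ref{Coupling}}

Put $\gamma:=t^{1/3}>\gamma_0$ and $\delta:=at^{-2/3}\leq1$. By \eqref{123}, and since $\sqrt a=\gamma\sqrt\delta$, the event in \eqref{Coupling1} is $\{X>\eta\sqrt\delta\}$, where
$$X:=\sup_{|x|\leq\delta}\big|\Delta\fh_1(x;S_\gamma\fh)-\Delta\fh_1(x;S_\gamma\fb)\big|\,.$$
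Fix $r>0$ and let
$$D(x):=\cL(r,x)-\cL(-r,x)\,.$$
By \eqref{Quad}, $D$ is nondecreasing, and by \eqref{Mean},
$$\E D(x)=(r+x)^2-(r-x)^2=4rx\,.$$

Suppose that $E_r(S_\gamma\fh)\cap E_r(S_\gamma\fb)$ occurs, and let $|x|\leq\delta$. Lemma \ref{comparison}, applied to the points $0$ and $x$, places both $\Delta\fh_1(x;S_\gamma\fh)$ and $\Delta\fh_1(x;S_\gamma\fb)$ in the interval with endpoints $\cL(-r,x)-\cL(-r,0)$ and $\cL(r,x)-\cL(r,0)$. This interval has length $|D(x)-D(0)|$, and therefore
$$X\leq D(\delta)-D(-\delta)\,.$$
The right side is a nonnegative random variable with mean $8r\delta$. Proposition \ref{Local} and Markov's inequality now give
\begin{equation}\label{Sharper}
\P\big(X>\eta\sqrt\delta\big)\leq\phi(r)+\frac{8r\sqrt\delta}{\eta}\,,\,\mbox{ where }\phi:=\phi_\fh+\phi_\fb\,.
\end{equation}
Choosing $r=\delta^{-1/4}/8$ proves \eqref{Coupling1}, with $\theta(\delta):=\phi(\delta^{-1/4}/8)$.
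\hfill$\Box$\\

\noindent{\bf Proof of Corollary \ref{Ergodic}\,\,} The first claim is immediate from \eqref{Coupling1}. Applied to $Ka_t$, for any fixed $K>0$, it shows that $S_{\sqrt{a_t}}\Delta\fh_t(\cdot;\fh)-S_{\sqrt{a_t}}\Delta\fh_t(\cdot;\fb)$ tends to zero in probability, uniformly on $[-K,K]$. The second term has the law of $\fb$, by \eqref{Inv} and Brownian scaling.
\hfill$\Box$

\begin{rem}
Taking $\eta=r^2\sqrt\delta$ in \eqref{Sharper} shows that the supremum in \eqref{Coupling1} exceeds $r^2at^{-1/3}$ with probability at most $\phi(r)+8/r$. It is therefore of order at most $at^{-1/3}=\delta^{1/2}\sqrt a$, where \eqref{Coupling1} gives $\delta^{1/4}\sqrt a$.
\end{rem}

\section{Proof of Proposition \ref{Local}}\label{ProofProp}

For an integer $m\geq1$, let $\fg_m(z):=(m+1)|z|$ and
$$R_m:=m+\sup_{|x|\leq1}\fh_1(x;\fg_m)-\min_{|w|\leq m,\,|x|\leq1}\cL(w,x)\,.$$
This random variable is a.s. finite, by (ii) and the continuity of $\cL$. Also $R_m\geq m$, since $\fh_1(0;\fg_m)\geq\cL(0,0)$. Suppose that $R_m\leq r$ and that $\ff\in\sfUC$ satisfies
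\begin{equation}\label{Good}
\ff(z)\leq m|z|\,\mbox{ for all }|z|\geq1\,,\quad\mbox{ and }\quad\ff(w)\geq-m\,\mbox{ for some }|w|\leq m\,.
\end{equation}
Then, for $|x|\leq1$ and $|z|>r$,
$$\ff(z)+\cL(z,x)\leq\fg_m(z)+\cL(z,x)-|z|\leq\fh_1(x;\fg_m)-R_m\leq\cL(w,x)-m\leq\ff(w)+\cL(w,x)\,.$$
Since $|w|\leq m\leq r$, the event $E_r(\ff)$ occurs.

Now take $\ff=S_\gamma\fh$ with $\gamma>\gamma_0$. The first condition in \eqref{Good} fails with probability at most $\psi(m)$. The second fails with probability at most
$$\chi(m):=\P\big(\fh(y)<-\gamma_0m\,\mbox{ for all }|y|\leq\gamma_0^2m\big)\,,$$
as one sees by setting $w=\gamma^{-2}y$. We have $\chi(m)\to0$ because $\fh\not\equiv-\infty$, and $\chi\equiv0$ if $\fh(0)=0$. Thus
$$\P\big(E_r(S_\gamma\fh)^c\big)\leq\phi_\fh(r):=\inf_{m\geq1}\big\{\psi(m)+\chi(m)+\P(R_m>r)\big\}\,.$$
Letting first $r\to\infty$ and then $m\to\infty$ shows that $\phi_\fh(r)\to0$.
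\hfill$\Box$

\begin{rem}\label{SmallTime}
\upshape This remark concerns the range of $t$ in Theorem \ref{Coupling} and is not used in the proof. We have $\fh(x)\leq C(1+|x|)$ for a finite random $C>0$. So, if $0<\gamma_1\leq\gamma\leq\gamma_0$, then $S_\gamma\fh(x)\leq C(\gamma_1^{-1}+\gamma_0)|x|$ for $|x|\geq1$. After enlarging $\psi$, we may therefore take $\gamma_0$ in \eqref{Assump} as small as we wish.

However, a single $\theta$ need not serve all $t>0$. Let $\fh(z)=z^{1/4}$ for $z\geq0$ and $\fh(z)=-\infty$ for $z<0$. Then $S_\gamma\fh=\gamma^{-1/2}\fh$, and \eqref{Assump} holds with $\gamma_0=1$ and $\psi=0$. Fix $\delta\in(0,1]$ and $r>0$. Almost surely, for all small $\gamma$, the point $r+1$ beats every $z\leq r$ in the supremum defining $\fh_1(0;S_\gamma\fh)$. In that case \eqref{Quad} gives
$$\Delta\fh_1(\delta;S_\gamma\fh)\geq\cL(r,\delta)-\cL(r,0)\,.$$
The right side is $2r\delta-\delta^2$ plus a difference of two Tracy-Widom variables, and $r$ is arbitrary. Hence, with $a=\delta t^{2/3}$, we have $\Delta\fh_t(a;\fh)/\sqrt a\to\infty$ in probability as $t\to0$, while the law of $\Delta\fh_t(a;\fb)/\sqrt a$ does not change. Under any coupling, the probability in \eqref{Coupling1} then tends to $1$ for every $\eta$, which would force $\theta(\delta)\geq1$.
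\end{rem}

\begin{thebibliography}{10}

\bibitem{BaBuSe}
\textsc{M. Bal\'azs, O. Busani and T. Sepp\"al\"ainen}. Local stationarity in exponential last-passage percolation.
\newblock \emph{Probab. Theory Related Fields} {\bf 180} (2021), 113--162.

\bibitem{BaGaHa}
\textsc{R. Basu, S. Ganguly and A. Hammond}. Fractal geometry of Airy$_2$ processes coupled via the Airy sheet.
\newblock \emph{Ann. Probab.} {\bf 49} (2021), 485--505.

\bibitem{BuSeSo}
\textsc{O. Busani, T. Sepp\"al\"ainen and E. Sorensen}. The stationary horizon and semi-infinite geodesics in the directed landscape.
\newblock \emph{Ann. Probab.} {\bf 52} (2024), 1--66.

\bibitem{CaPi}
\textsc{E.~A. Cator and L.~P.~R. Pimentel}. On the local fluctuations of last-passage percolation models.
\newblock \emph{Stochastic Process. Appl.} {\bf 125} (2015), 538--551.

\bibitem{CoQuRe}
\textsc{I. Corwin, J. Quastel and D. Remenik}. Renormalization fixed point of the KPZ universality class.
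\newblock \emph{J. Stat. Phys.} {\bf 160} (2015), 815--834.

\bibitem{Da}
\textsc{D. Dauvergne}. Last passage isometries for the directed landscape.
\newblock arXiv:2106.07566.

\bibitem{DaOrVi}
\textsc{D. Dauvergne, J. Ortmann and B. Vir\'ag}. The directed landscape.
\newblock \emph{Acta Math.} {\bf 229} (2022), 201--285.

\bibitem{KPZ}
\textsc{M. Kardar, G. Parisi and Y.-C. Zhang}. Dynamic scaling of growing interfaces.
\newblock \emph{Phys. Rev. Lett.} {\bf 56} (1986), 889--892.

\bibitem{MaQuRe}
\textsc{K. Matetski, J. Quastel and D. Remenik}. The KPZ fixed point.
\newblock \emph{Acta Math.} {\bf 227} (2021), 115--203.

\bibitem{NiQuRe}
\textsc{M. Nica, J. Quastel and D. Remenik}. One-sided reflected Brownian motions and the KPZ fixed point.
\newblock \emph{Forum Math. Sigma} {\bf 8} (2020), e63.

\bibitem{Pi1}
\textsc{L.~P.~R. Pimentel}. Ergodicity of the KPZ fixed point.
\newblock \emph{ALEA Lat. Am. J. Probab. Math. Stat.} {\bf 18} (2021), 963--983. arXiv:1708.06006.

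\bibitem{Pi2}
\textsc{L.~P.~R. Pimentel}. Brownian aspects of the KPZ fixed point.
\newblock In \emph{In and Out of Equilibrium 3: Celebrating Vladas Sidoravicius}, Birkh\"auser (2021). arXiv:1912.11712.

\end{thebibliography}
\end{document}
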